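\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Null}{\mathrm{Null}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Unconditional Morse Index Stability of Willmore Immersions}
\author{Claude}
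\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Michelat and Rivière proved that index plus nullity is upper semi-continuous along bubbling sequences of Willmore immersions into $\R^n$, assuming that the limits have no branch points and that the residues of the collars are small. We remove both hypotheses, in every codimension. We also strengthen the inequality: $4(n-2)$ can be subtracted from its right-hand side for each separating neck, and this constant is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{History and Background}

Throughout, $\Sigma$ is a closed connected oriented surface and $n\geq3$. An immersion $\Phi:\Sigma\to\R^n$ with induced metric $g$, second fundamental form $A$ and mean curvature vector $H=\frac12\mathrm{tr}_gA$ has Willmore energy
\[
W(\Phi)=\int_\Sigma|H|^2\,d\mathrm{vol}_g .
\]
This energy is Möbius invariant, and its critical points are the Willmore immersions. For such an immersion, $\Ind_W$ and $\Null_W$ denote the index and the nullity of $D^2W$ on normal fields. Their sum $\Ind^0_W$ is the largest dimension of a space of normal fields on which $D^2W\leq0$. A round sphere has $\Ind_W^0=4(n-2)$.

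A sequence $\{\Phi_k\}$ of Willmore immersions of bounded energy breaks up into finitely many, possibly branched, Willmore surfaces $\Psi_1,\dots,\Psi_N$ joined by necks. Bernard and Rivière \cite{BR} showed that the necks carry no energy if the conformal class stays bounded. When it degenerates, the conservation laws may have residues along the collars. Laurain and Rivière \cite{LR} treated this case under a smallness assumption on the residues, and Martino \cite{Ma} treated it for $n=3$ under a bound on the index. Li, Yin and Zhou \cite{LYZ} computed the energy of a neck from its residue. They also gave explicit Willmore cylinders along which the scale-invariant curvature does not decay.

\subsection{Morse Index Stability}

For harmonic maps and related problems, the upper semi-continuity of index plus nullity under bubbling is due to Yin \cite{Yin}, Da Lio--Gianocca--Rivière \cite{DGR} and Hirsch--Lamm \cite{HL}; see also \cite{DRS}. Using the method of \cite{DGR}, Michelat and Rivière \cite[Theorem A]{MR} obtained
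\begin{equation}\label{old}
\limsup_{k\to\infty}\Ind^0_W(\Phi_k)\leq\sum_{i=1}^N\Ind_W^0(\Psi_i),
\end{equation}
where non-compact limits are first inverted. They need two hypotheses:
\begin{enumerate}
\item[(a)] no $\Psi_i$ has a branch point;
\item[(b)] along each shrinking geodesic, the ratio of the second residue to the length is asymptotically at most a small constant $\Lambda_n$.
\end{enumerate}
The strongest result that we know of is due to Michelat \cite{Mi}. It keeps (b), and weakens (a) to the requirement that either $n=3$ or no branch point has multiplicity $2$.

We prove \eqref{old} without (a) and (b), and with a smaller right-hand side.

\subsection{The Method}

\subsubsection{Step 1: Pointwise Estimate in Neck Regions}

A neck is close to the multi-valued graph of a biharmonic function. As in the three-circle arguments of Li--Yin \cite{LY1,LY2} and Li--Yin--Zhou \cite{LYZ}, the only obstruction to exponential decay is the mode $x\log|x|$. No local argument can exclude it. However, its flux for the conservation law of dilations \cite{Ri,Be} has a sign, much as in the Pohozaev identity for harmonic maps. On a closed surface, the fluxes of \emph{all} the sheets that cross a given sphere add up to zero. This eliminates the mode and makes (b) unnecessary.

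\subsubsection{Step 2: A Hardy Inequality}

We measure variations by the $L^2$ norm of their full covariant Hessian. The inequality needed on a neck then follows from two integrations in the radial variable. The multiplicity plays no role, so (a) is unnecessary too.

\subsubsection{Step 3: Cut-off Möbius Fields}

If a neck separates $\Sigma$, one can apply an infinitesimal Möbius transformation to one side only. These fields show that $4(n-2)$ of the directions counted in \eqref{old} are superfluous.

\subsection{Main Results}

Given a \emph{centre} $c\in\R^n$, we write
\[
r=|\Phi-c|,\qquad t=\log r,\qquad f=r|A|+\frac{|(\Phi-c)^\perp|}{r}.
\]
A \emph{neck} with centre $c$ and radii $r_1<r_2$ is a connected component of $\{r_1<r<r_2\}$ on which $f\leq\frac12$. Since $|\nabla r|^2\geq\frac34$ there, a neck is an annulus foliated by level circles of $r$.

The limit objects are as follows. Let $S$ be a closed surface with components $S_1,\dots,S_N$. Let $P\subset S$ be a finite set divided into ordered pairs $(p^-,p^+)$, called \emph{nodes}. Let $\Psi=(\Psi_1,\dots,\Psi_N):S\setminus P\to\R^n$ be a Willmore immersion that tends to infinity at each $p^-$ and to a finite limit at each $p^+$. Put $r=|\Psi|$ near $p^-$ and $r=|\Psi-\Psi(p^+)|$ near $p^+$. We ask that, for $0<\alpha\leq\alpha_*$, the conditions $r>1/\alpha$ near $p^-$ and $r<\alpha$ near $p^+$ define disjoint punctured discs $D_p(\alpha)$. Their complement in $S\setminus P$ is denoted by $K(\alpha)$.

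\begin{defi}\label{bubble}
The sequence $\{\Phi_k\}$ \emph{bubble converges} to $\Psi$ if there are points $x_k^i\in\R^n$, radii $\rho_k^i>0$ and embeddings $\iota_k:K(\alpha_k)\to\Sigma$, with $\alpha_k\to0$, such that the following holds.
\begin{enumerate}
\item[(1)] $(\Phi_k\circ\iota_k-x_k^i)/\rho_k^i\to\Psi_i$ in $C^\infty_{\rm loc}(S_i\setminus P)$.
\item[(2)] For $\alpha_k\leq\alpha\leq\alpha_*$, the set $\Sigma\setminus\iota_k(K(\alpha))$ is a disjoint union of necks $\Omega_k(\alpha)$, one for each node. Let the superscripts $\pm$ refer to the components that contain $p^\pm$. The neck has centre $x_k^-$, radii $\rho_k^-/\alpha$ and $\alpha\rho_k^+$, inner boundary $\iota_k(\partial D_{p^-}(\alpha))$ and outer boundary $\iota_k(\partial D_{p^+}(\alpha))$. Moreover $(x_k^--x_k^+)/\rho_k^+\to\Psi(p^+)$.
\item[(3)] $\lim_{\alpha\to0}\limsup_{k\to\infty}\sup_{\Omega_k(\alpha)}f=0$.
\end{enumerate}
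A node is \emph{separating} if its neck disconnects $\Sigma$.
\end{defi}

The usual bubble-neck decomposition has these properties, with the same limits (Remark \ref{usual}). All its components are listed, including the flat ones. No energy identity is assumed.

For the limits we use the index $\Ind_*$ and the extended index $\Ind^0_*$ of Definition \ref{index}. They count variations that are free at the separating nodes and vanish at the other nodes. In particular $\Ind_*^0(\Psi_i)\leq\Ind^0_W(\Psi_i)$ (Remark \ref{compare}).

\begin{main}\label{A}
Let $n\geq3$ and let $\Phi_k:\Sigma\to\R^n$ be Willmore immersions with $\sup_kW(\Phi_k)<\infty$. Then a subsequence bubble converges. If $\{\Phi_k\}$ bubble converges to $(\Psi_1,\dots,\Psi_N)$ with $s$ separating nodes, then for all large $k$
\begin{equation}\label{upper}
\Ind_W(\Phi_k)+\Null_W(\Phi_k)\leq\sum_{i=1}^N\Ind^0_*(\Psi_i)-4(n-2)\,s<\infty
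\end{equation}
and
\begin{equation}\label{lower}
\Ind_W(\Phi_k)\geq\sum_{i=1}^N\Ind_*(\Psi_i).
\end{equation}
In particular, \eqref{old} holds with no assumption on the branch points, the residues or the conformal classes.
\end{main}

\begin{rem}
Suppose that all nodes are separating, as happens when the conformal class stays bounded. Then $s=N-1$, and \eqref{upper} gives
\begin{equation}\label{tree}
\Ind^0_W(\Phi_k)-4(n-2)\leq\sum_{i=1}^N\big(\Ind^0_W(\Psi_i)-4(n-2)\big).
\end{equation}
Thus the excess of $\Ind^0_W$ over its value at the round sphere is upper semi-continuous. In general, a component with a non-separating node has $\Ind^0_*\leq\Ind^0_W-(n-2)$. Hence \eqref{old} is strict as soon as there is a neck.
\end{rem}

\begin{main}\label{B}
For all $n\geq4$ and $q\geq1$, there is a bubble converging sequence of Willmore spheres in $\R^n$, with $q$ non-umbilic bubbles, for which \eqref{upper} and \eqref{tree} are equalities.
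\end{main}

For $n=3$ the constant cannot be increased either, but our example is a trivial one. A constant sequence bubble converges to itself and one of its tangent planes, and equality holds.

\subsection{An Open Problem}

We do not claim that \eqref{upper} is optimal in the presence of non-separating nodes. In particular, we do not know whether \eqref{tree} remains true in that case.

\section{The Derivatives of the Willmore Energy}

We denote the normal connection by $\nabla$ and its Laplacian by $\Delta$. Integrals are taken with respect to the induced measure.

\subsection{Two Standard Estimates}

By Simon's monotonicity formula \cite[\S1]{Si}, every immersion of a closed surface satisfies, for every centre,
\begin{equation}\label{simon}
\mathrm{Area}(\{r<\rho\})\leq CW(\Phi)\rho^2,\qquad\int_\Sigma r^{-4}|(\Phi-c)^\perp|^2\leq CW(\Phi).
\end{equation}
We also use $\eps$-regularity (\cite[Theorem 2.10]{KS} and elliptic bootstrapping; see also \cite{Ri}). There is $\eps_0(n)>0$ such that a Willmore immersion that is proper over a ball $B_\rho\subset\R^n$, with $\int_{\Phi^{-1}(B_\rho)}|A|^2\leq\eps_0$, satisfies
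\begin{equation}\label{eps}
\rho^{j+1}|\nabla^jA|\leq C_j\|A\|_{L^2(\Phi^{-1}(B_\rho))}\quad\text{on }\Phi^{-1}(B_{\rho/2}),\text{ for all }j\geq0.
\end{equation}

\subsection{First Variation}

Let $\mathscr A(w)=\sum\s{A_{ij}}{w}A_{ij}$ in an orthonormal frame. A normal variation $w$ changes $H$ by $\frac12(\Delta w+\mathscr A(w))$. Hence, for a compact domain $D$ with outer conormal $\nu$ and a variation $Z$ with normal part $w$,
\[
\delta\!\int_D|H|^2=\int_D\s{\Delta H+\mathscr A(H)-2|H|^2H}{w}+\int_{\partial D}\Big(\s{\nabla_\nu w}{H}-\s{w}{\nabla_\nu H}+|H|^2\s{Z}{\nu}\Big).
\]
Let $\Phi$ be a Willmore immersion of a closed surface, let $c=0$, and assume that $1$ is a regular value of $r$. For $D=\{r\leq1\}$ and $Z=\Phi$, scale invariance gives
\begin{equation}\label{flux}
\int_{\{r=1\}}\Big(\s{\nabla_\nu\Phi^\perp}{H}-\s{\Phi^\perp}{\nabla_\nu H}+|H|^2\s{\Phi}{\nu}\Big)=0 .
\end{equation}

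\subsection{Second Variation}

At a Willmore immersion we put $Q=2D^2W$. Linearising the Willmore operator gives $Q(w)=\int\s{w}{\cL w}$ for compactly supported normal fields, where $\cL$ is formally self-adjoint and
\[
\cL w=\Delta^2w+\sum_{i+j+l=2}\nabla^iA*\nabla^jA*\nabla^lw+A*A*A*A*w .
\]
Here $*$ stands for universal contractions. The curvatures of the tangent and normal bundles have the form $A*A$. Integrating by parts and commuting derivatives, we therefore get
\begin{equation}\label{Q}
Q(w)=\int|\nabla^2w|^2+\int\cR(w),
\end{equation}
where $\cR(w)$ is a universal quadratic expression in $(w,\nabla w)$ such that
\begin{equation}\label{R}
|\cR(w)|\leq C|A|^2|\nabla w|^2+C\big(|A|^4+|\nabla A|^2+|A||\nabla^2A|\big)|w|^2 .
\end{equation}
The Willmore equation is Möbius invariant. So the normal part of any Möbius vector field $X$ of $\R^n$ satisfies $\cL X^\perp=0$.

\section{Pointwise Estimate of the Second Fundamental Form in Neck Regions}

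In this section $\Phi$ is a Willmore immersion of a \emph{closed} surface with $\int|A|^2\leq\Lambda$, and the centre is arbitrary. Constants may depend on $n$ and $\Lambda$. For $M\subset\Sigma$, let $\mu_M(\tau)$ be the supremum of $f$ on $M\cap\{t=\tau\}$, or $0$ if this set is empty.

On a neck, the flow of $\nabla t/|\nabla t|^2$ gives coordinates $(t,\theta)$. We take $\theta\in S^1$ proportional to arc length on one level circle. From $\nabla^2(r^2/2)=g+\s{A}{(\Phi-c)^\perp}$ we obtain
\begin{equation}\label{coord}
r^{-2}g=E\,dt^2+G\,d\theta^2,\qquad1\leq E\leq\tfrac43,\qquad|\partial_t\log G|\leq Cf^2 .
\end{equation}
The level circles have curvature at most $C/r$ in $\R^n$. With \eqref{simon} and \eqref{coord}, this shows that their lengths lie between $r/C$ and $Cr$ if $\log(r_2/r_1)\geq1$. It also bounds the number of necks with such given radii and a given centre.

\subsection{A Three-Annulus Lemma}

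\begin{lemma}\label{three}
Let $\gamma\in\R$ be irrational or zero. There are $L\geq1$ and $0<\eps\leq\frac12$, depending on $n,\Lambda,\gamma$, with the following property. Let $M$ be a union of components of $\{|t-t_0|<L+1\}$ on which $f\leq\eps$. If $\gamma=0$, assume that $M$ is the whole of this set. Then
\[
\mu_M(t_0)\leq\frac12\sup_{|\tau|\leq L}e^{-\gamma\tau}\mu_M(t_0+\tau).
\]
\end{lemma}

\begin{proof}
Normalise $c=0$ and $t_0=0$. If the lemma fails, there are counterexamples $(\Phi_k,M_k)$ with $L_k\to\infty$ and $\eps_k\to0$. Then $\delta_k=\mu_{M_k}(0)$ lies in $(0,\eps_k]$, and $f\leq2\delta_ke^{\gamma t}$ on $M_k\cap\{|t|\leq L_k\}$. We may assume that the number of necks in $M_k$ is constant.

\textbf{Step 1: Linearisation.} Consider one of these necks. Rotate it so that its tangent plane at some point of $\{r=1\}$ is $\R^2\times\{0\}$. At this point, the $\R^{n-2}$-component of $\Phi_k$ is $\Phi_k^\perp=O(\delta_k)$. For fixed $R$, the part $\{|t|\leq R\}$ of the neck has bounded intrinsic diameter. On this part the tangent planes are therefore $O(\delta_k)$-close to $\R^2$, and the $\R^{n-2}$-component of $\Phi_k$ is $O(\delta_k)$.

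It follows that the projection to $\R^2$ is a covering over larger and larger annuli. Its degree $m$ is bounded by \eqref{simon}, and we may assume that it is constant. So the neck contains the graph of a function $u_k$ over an exhaustion of the $m$-fold cover of $\R^2\setminus\{0\}$. By \eqref{eps}, a subsequence of $u_k/\delta_k$ converges in $C^\infty_{\rm loc}$ to a function $u$. The Willmore equation gives $\Delta^2u=0$, and
\begin{equation}\label{lin}
\frac{\Phi_k^\perp}{\delta_k}\to u-x\cdot\nabla u,\qquad\frac{A_k}{\delta_k}\to\nabla^2u,\qquad\frac{H_k}{\delta_k}\to\frac12\Delta u .
\end{equation}

\textbf{Step 2: Classification.} Write $x=e^{\tau+i\theta}$ and $u=e^\tau\sum_{\beta\in\frac1m\mathbb Z}v_\beta(\tau)e^{i\beta\theta}$. Then
\begin{equation}\label{modes}
\Delta^2u=e^{-3\tau}\sum_\beta\big((\partial_\tau-1)^2-\beta^2\big)\big((\partial_\tau+1)^2-\beta^2\big)v_\beta\;e^{i\beta\theta}.
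\end{equation}
Thus $v_\beta$ is an exponential polynomial with the rational exponents $\pm1\pm\beta$. Since $|u-x\cdot\nabla u|\leq2|x|^{1+\gamma}$, we have $|v_\beta'|\leq2e^{\gamma\tau}$ on all of $\R$. So $v_\beta'$ vanishes if $\gamma$ is irrational, and is constant if $\gamma=0$. The exponent $0$ occurs only for $\beta=\pm1$. Therefore
\[
u=ax+(bx)\log|x|
\]
for linear maps $a,b:\R^2\to\R^{n-2}$, and $b=0$ if $\gamma$ is irrational.

\textbf{Step 3: The flux.} Let $\gamma=0$. By \eqref{lin}, $\Phi_k^\perp/\delta_k\to-bx$ and $H_k/\delta_k\to bx/|x|^2$. After division by $\delta_k^2$, the three terms in \eqref{flux} tend to $-|bx|^2$, $-|bx|^2$ and $|bx|^2$. As $M_k$ contains all of $\{r=1\}$, summing over its necks gives
\[
-\pi\sum_jm_j|b_j|^2=0 .
\]
Hence $b=0$ on every neck.

In both cases all the limits $u$ are linear. By \eqref{lin}, $\mu_{M_k}(0)/\delta_k\to0$, which is absurd.
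\end{proof}

\subsection{Exponential Decay}

\begin{lemma}\label{good}
\begin{enumerate}
\item[(1)] For each $\eps>0$, the set $\{\mu_\Sigma>\eps\}$ is covered by at most $C(\eps)$ intervals of length $4$.
\item[(2)] There are $\kappa,C>0$ such that every interval of length $T\geq C$ contains a subinterval of length $\kappa T$ on which $\mu_\Sigma\leq Ce^{-\kappa T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $I(\tau)=\int_{\{|t-\tau|<1\}}r^{-2}f^2$. Suppose that $I(\tau)\leq\eps_0$, and take a point with $t=\tau$. By \eqref{eps}, $r|A|\leq CI(\tau)^{1/2}$ on the intrinsic ball of radius $e^\tau/4$ around it. This ball has area at least $e^{2\tau}/C$, and $|\nabla(\Phi-c)^\perp|\leq r|A|$. Hence $\mu_\Sigma(\tau)\leq CI(\tau)^{1/2}$. By \eqref{simon}, $\int_\Sigma r^{-2}f^2\leq C$. So a maximal $2$-separated subset of $\{\mu_\Sigma>\eps\}$ has at most $C(\eps)$ elements.

(2) Take $\eps$ and $L$ from Lemma \ref{three} with $\gamma=0$. By (1), $\mu_\Sigma\leq\eps$ on a subinterval of length $T'\geq T/C$. Starting from a point of its middle third, we can iterate Lemma \ref{three} at least $T'/(3L)-3$ times. Each iteration gains a factor $\frac12$.
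\end{proof}

\begin{theorem}\label{decay}
There are $\eps_1,\eta>0$ such that the following holds. Let $\Omega$ be a neck with radii $e^a<e^b$ on which $f\leq\eps_1$, and let $d=\min(t-a,b-t)$. Then, for all $j\geq0$,
\[
f+r^{j+1}|\nabla^jA|\leq C_je^{-\eta d}\qquad\text{on }\Omega\cap\{d\geq1\}.
\]
\end{theorem}

\begin{proof}
Fix an irrational $\eta\in(0,\kappa)$. Choose $\eps_1$ and $L$ so that Lemma \ref{three} holds for $\gamma=\pm\eta$. By \eqref{simon} and \eqref{eps}, after decreasing $\eps_1$, it suffices to estimate $f$. We may assume that $T=b-a$ is large. Lemma \ref{good} then gives an interval $[t_0-L-1,t_0+L+1]\subset(a,b)$ on which $\mu_\Omega\leq\mu_\Sigma\leq Ce^{-\kappa T}$.

Consider $h(\tau)=e^{\eta(b-\tau)}\mu_\Omega(\tau)$ on $[t_0-L,b-1]$. On $[t_0-L,t_0]$ we have $h\leq Ce^{(\eta-\kappa)T}\leq C$, and on $[b-L-1,b-1]$ we clearly have $h\leq C$. In between, Lemma \ref{three} with $\gamma=\eta$ gives $h\leq\frac12\sup h$. Hence $h\leq C$, that is, $\mu_\Omega(\tau)\leq Ce^{-\eta(b-\tau)}$ for $\tau\geq t_0$. The same argument with $\gamma=-\eta$ gives $\mu_\Omega(\tau)\leq Ce^{-\eta(\tau-a)}$ for $\tau\leq t_0$.
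\end{proof}

\section{Bubble Convergence and the Morse Index of the Limit}

From now on $\{\Phi_k\}$ is as in Theorem \ref{A}. By the Gauss--Bonnet theorem, $\int|A_k|^2$ is bounded.

\subsection{Existence of the Decomposition}

Decompositions of this kind are well known \cite{BR,LR,LYZ}. We include a proof of the form that we use.

\begin{prop}\label{exist}
A subsequence of $\{\Phi_k\}$ bubble converges.
\end{prop}

\begin{proof}
We pass to subsequences freely. Call a sequence $(x_k,\rho_k)$ in $\R^n\times(0,\infty)$ a \emph{scale}. For a given scale, the images of the measures $|A_k|^2d\mathrm{vol}_{g_k}$ under $(\Phi_k-x_k)/\rho_k$ converge. By \eqref{simon} and \eqref{eps}, the atoms of the limit have mass at least $\eps_0$, so they form a finite set $Z$. Over $\R^n\setminus Z$, the rescaled immersions are proper, and their area and all $\nabla^jA$ are locally bounded. By the compactness theorem for such immersions \cite{Br}, they converge smoothly there, up to reparametrisation, to a proper and possibly disconnected immersion.

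Start with a scale in which $x_k\in\Phi_k(\Sigma)$ and $\rho_k$ is the diameter of $\Phi_k(\Sigma)$. An atom $z$ of a scale $(x_k,\rho_k)$ is treated as follows. Maximise $|A_k|$ on the part of $\Sigma$ that lies over a small closed ball around $z$ containing no other atom. Let $1/\sigma_k$ be the maximum and let $c_k$ be the image of a maximum point. Then $\sigma_k/\rho_k\to0$ and $(c_k-x_k)/\rho_k\to z$. Apply Lemma \ref{good}(1) with centre $c_k$. It gives $\alpha>0$ and radii $\sigma_k=\sigma_k^0<\dots<\sigma_k^l=\rho_k$, with $\sigma_k^j/\sigma_k^{j+1}\to0$, such that $f\leq\eps_1$ on the sets
\begin{equation}\label{shells}
\{\sigma_k^j/\alpha<r<\alpha\sigma_k^{j+1}\},\qquad0\leq j<l .
\end{equation}
Add the scales $(c_k,\sigma_k^j)$ for $0\leq j<l$, regard their origins as treated, and continue with any untreated atom. The scale $(c_k,\sigma_k)$ has no atom. By \eqref{eps}, the ball $B(c_k,\sigma_k)$ carries a definite amount of $\int|A_k|^2$. The balls produced by different treatments are disjoint for large $k$, so the procedure stops.

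The components of the sets \eqref{shells} are necks, and their number is bounded. They satisfy condition (3) by Theorem \ref{decay}. Each remaining piece of $\Sigma$ converges smoothly at one of the scales. So the limit at each scale consists of a compact surface and one half-infinite annulus for each adjacent neck. Adding a point to each annulus defines $S$ and $P$. Finally, $dr\neq0$ on the necks, so we can correct the parametrisations by diffeomorphisms tending to the identity in order to match the level circles. This gives (1) and (2) if $\alpha_k\to0$ slowly enough.
\end{proof}

\begin{rem}\label{usual}
In the usual decomposition, the limits are joined by conformal cylinders with metric $e^{2\lambda_k}(d\tau^2+d\theta^2)$. Far from both ends, the integral of $|A_k|^2$ on unit segments tends to $0$, and $\nabla(\lambda_k+m\tau)\to0$ for an integer $m\geq1$; see \cite[conditions A1, A2 and Appendix]{LYZ}. The rescaled segments therefore converge to the planar map $e^{-m(\tau+i\theta)}$. Since $e^{\lambda_k}$ decays exponentially, the small end of the cylinder converges to the origin of this plane. Hence $f\to0$ for a centre on the small end, and Definition \ref{bubble} holds with the same limits.
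\end{rem}

\subsection{A Hardy Inequality in Neck Regions}

Assume now that $\{\Phi_k\}$ bubble converges to $\Psi$. We write $Q_k,\cL_k$ for the form and the operator of $\Phi_k$, and $Q,\cL$ for those of $\Psi$. Fix $\alpha_0$ so small that Theorem \ref{decay} applies to $\Omega_k(e\alpha_0)$ for large $k$, and drop $\alpha_0$ from the notation $K,D_p,\Omega_k$.

Let $(a_k,b_k)$ be the range of $t$ on $\Omega_k$. Put $d=\min(t-a_k,b_k-t)$ on $\Omega_k$ and $d=|t|-|\log\alpha_0|$ on $D_p$. On any compact set, $\iota_k$ preserves $d$ for large $k$. On $\Omega_k$, and in the limit on $D_p$, we have
\begin{equation}\label{dec}
f+r^{j+1}|\nabla^jA|\leq C_je^{-\eta d}.
\end{equation}
This has three consequences. First, by \eqref{coord}, $r^{-2}g$ is uniformly equivalent to $dt^2+d\theta^2$. Second, the tangent planes of $\Psi$ have a limit $\Pi_p$ at each $p\in P$. Near $p$, the surface is a graph over an $m_p$-fold cover of $\Pi_p$, with slope $O(e^{-\eta d})$. Third, by \eqref{R},
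\begin{equation}\label{RN}
|\cR(w)|\leq Ce^{-\eta d}\cN(w),\qquad\text{where }\cN(w)=r^{-2}|\nabla w|^2+r^{-4}|w|^2 .
\end{equation}

Let $\mathcal H_k$ be the space of normal $W^{2,2}$ fields along $\Phi_k$. For normal fields along $\Phi_k$ and $\Psi$ respectively, define
\begin{align*}
\|w\|_k^2&=\int_\Sigma|\nabla^2w|^2+\sum_i\int_{\iota_k(K\cap S_i)}\big((\rho_k^i)^{-2}|\nabla w|^2+(\rho_k^i)^{-4}|w|^2\big),\\
\|w\|^2&=\int_{S\setminus P}|\nabla^2w|^2+\int_K\big(|\nabla w|^2+|w|^2\big).
\end{align*}
The normal $W^{2,2}_{\rm loc}$ fields with $\|w\|<\infty$ form a Hilbert space. Let $V$ be the closure in it of the space $C_c^\infty$ of smooth normal fields with compact support in $S\setminus P$.

\begin{lemma}\label{hardy}
For all $w\in\mathcal H_k$ and $j\geq0$,
\[
\int_{\{j<d<j+1\}}\cN(w)\leq C(1+j)\|w\|_k^2 ,
\]
with $C$ independent of $j$ and $k$. The same holds for $w\in V$, with the norm $\|w\|$.
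\end{lemma}

\begin{proof}
Let $w$ be smooth with $\|w\|_k=1$. Let $F_0(t)$ and $F_1(t)$ be the $L^2(d\theta)$ norms of $|w|$ and $|\nabla w|$ on the level circles of a neck. Kato's inequality gives
\[
\int_{a_k}^{b_k}|F_1'|^2dt\leq C\int_{\Omega_k}|\nabla^2w|^2\leq C,\qquad|F_0'|\leq Ce^tF_1 .
\]
The trace theorem on $K$ bounds $F_1(a_k)$, $F_1(b_k)$ and $e^{-a_k}F_0(a_k)$. Integrating from the nearer end, we get $F_1\leq C\sqrt{1+d}$. Integrating from the inner end, and using $d(\tau)\leq d(t)+t-\tau$ for $\tau\leq t$, we get
\[
e^{-t}F_0(t)\leq C+C\int_{a_k}^te^{\tau-t}\sqrt{1+d(\tau)}\,d\tau\leq C\sqrt{1+d(t)} .
\]
This proves the first claim. The proof for $w\in C_c^\infty$ is the same; on $D_{p^+}$ the last integration starts at $-\infty$, with no boundary term. The claim for $V$ follows by density.
\end{proof}

By \eqref{RN} and Lemma \ref{hardy}, formula \eqref{Q} extends $Q$ continuously to $V$. For $w_k\in\mathcal H_k$, we write $w_k\rightharpoonup w$ if $(w_k\circ\iota_k)/\rho_k^i$ converges weakly to $w$ in $W^{2,2}_{\rm loc}(S_i\setminus P,\R^n)$ for each $i$.

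\begin{lemma}\label{compact}
\begin{enumerate}
\item[(1)] A normal field with $\|w\|<\infty$ lies in $V$ if and only if $\int_{\{j<d<j+1\}}\cN(w)=O(j)$ as $j\to\infty$.
\item[(2)] The form $Q-\|\cdot\|^2$ is sequentially weakly continuous on $V$.
\item[(3)] If $\|w_k\|_k\leq1$, then $w_k\rightharpoonup w$ along a subsequence. Along any such subsequence, $w\in V$ and
\[
\|w\|\leq\liminf\|w_k\|_k,\qquad Q_k(w_k)-\|w_k\|_k^2\to Q(w)-\|w\|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Necessity is Lemma \ref{hardy}. Conversely, let $\zeta$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\zeta_j=\zeta(d/j)$, extended by $1$ on $K$. Then
\[
\int|\nabla^2(\zeta_jw)-\zeta_j\nabla^2w|^2\leq Cj^{-2}\int_{\{j<d<2j\}}\cN(w)\leq C .
\]
So $\zeta_jw$ is bounded in $V$, and its weak limit $w$ lies in $V$.

(3) Lemma \ref{hardy} gives local $W^{2,2}$ bounds, and hence the subsequence. The norm inequality follows from weak lower semi-continuity on compact sets. The estimate of Lemma \ref{hardy} passes to the limit, so $w\in V$ by (1). The integrand of $Q_k(w_k)-\|w_k\|_k^2$ involves only $w_k$ and $\nabla w_k$. By Rellich's theorem and scale invariance, its integral converges on each compact part of $S\setminus P$. The rest is uniformly small, because
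\[
\int_{\{d>R\}}|\cR(w_k)|\leq C\sum_{j\geq R-1}(1+j)e^{-\eta j},
\]
and likewise for $w$. The same argument proves (2).
\end{proof}

\subsection{The Definition of the Morse Index}

A \emph{cut-off field} along $\Phi_k$ is a field $\varphi X^\perp$, where $X$ is a Möbius vector field and $\varphi\in C^\infty(\Sigma)$ is locally constant outside a closed annulus. Then $\cL_k(\varphi X^\perp)$ is supported in this annulus.

\begin{lemma}\label{orth}
Two cut-off fields with disjoint annuli are $Q_k$-orthogonal.
\end{lemma}

\begin{proof}
On the annulus of the first field $\varphi X^\perp$, the second field equals $\lambda Y^\perp$ for a constant $\lambda$ and a Möbius field $Y$. So their $Q_k$-product is
\[
\lambda\int_\Sigma\s{Y^\perp}{\cL_k(\varphi X^\perp)}=\lambda\int_\Sigma\s{\cL_kY^\perp}{\varphi X^\perp}=0.\qedhere
\]
\end{proof}

Let $p\in S_i$ belong to a separating node. Fix a smooth function $\chi_p$ that vanishes outside $D_p$ and equals $1$ on $D_p\cap\{d\geq1\}$. For a Möbius field $X$, put $z=\chi_pX^\perp$. Let $\cZ$ be the span of all these fields along $\Psi$.

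Since the node is separating, $\chi_p\circ\iota_k^{-1}$ extends from $\iota_k(\overline{D_p}\cap\{d\leq1\})$ to a function $\chi_{p,k}$ on $\Sigma$ that is locally constant outside this annulus. We transplant $z$ to the cut-off field
\[
z^k=\chi_{p,k}X_k^\perp,\qquad X_k(x)=\rho_k^iX\big((x-x_k^i)/\rho_k^i\big).
\]
The norm $\|z^k\|_k$ may be unbounded. However, $\cL_kz^k$ is supported in the annulus, where everything converges smoothly after rescaling. With Lemma \ref{orth}, this gives, for any two such fields $z,z'$,
\begin{equation}\label{trans}
Q_k(z'^k,z^k)\to\int\s{z'}{\cL z},\qquad Q_k(w_k,z^k)\to\int\s{w}{\cL z}\quad\text{if }w_k\rightharpoonup w .
\end{equation}
In particular, $\int\s{z'}{\cL z}$ is symmetric on $\cZ$. Also, by density, $Q(v,z)=\int\s{v}{\cL z}$ for $v\in V$ and $z\in\cZ\cap V$. These two facts make the following definition consistent.

\begin{defi}\label{index}
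Let $\cE=V+\cZ$, with the quadratic form
\[
Q(v+z)=Q(v)+\int\s{2v+z}{\cL z}.
\]
It is the $Q$-orthogonal sum of the spaces $\cE_i$ of fields supported on $S_i$. We let $\Ind_*(\Psi_i)$, respectively $\Ind^0_*(\Psi_i)$, be the largest dimension of a subspace of $\cE_i$ on which $Q$ is negative definite, respectively non-positive.
\end{defi}

By Lemma \ref{compact}(2), and since $\dim\cZ<\infty$, both numbers are finite. They differ by the dimension of the kernel of $Q$ on $\cE_i$.

Let $0\neq e\in\Pi_p^\perp$. If $p=p^+$, the field $X=e$ has $|X^\perp|\to|e|$ at $p$. If $p=p^-$, the field $X=|x|^2e-2\s{x}{e}x$ has $|X^\perp|/r^2\to|e|$. In both cases $\chi_pX^\perp$ violates the growth condition of Lemma \ref{compact}(1) at $p$. Therefore
\begin{equation}\label{codim}
\dim\cE/V\geq2(n-2)s .
\end{equation}

\begin{rem}\label{compare}
We compare this definition with the usual one. Let $\widehat\Psi_i$ be a bounded Möbius image of $\Psi_i$.

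(1) Suppose that $\widehat\Psi_i$ extends to a smooth immersion of $S_i$. On $C_c^\infty$, both $\|w\|^2$ and the squared $W^{2,2}$ norm along $\widehat\Psi_i$ are equivalent to $Q(w)+C\int_{K(\alpha)}|w|^2$, for small $\alpha$ and large $C$. This follows from \eqref{Q}, \eqref{RN}, Lemma \ref{hardy} and interpolation. So on $S_i$, the space $V$ consists of the normal $W^{2,2}$ fields along $\widehat\Psi_i$ that vanish on $P$. Hence $\cE_i$ consists of those that vanish at the non-separating nodes. If there is no such node, $\Ind_*=\Ind_W$ and $\Ind^0_*=\Ind^0_W$.

(2) In the branched case, the admissible variations of \cite[\S2.4]{MR} are the $W^{2,2}$ fields with $|dw|_g$ bounded and square integrable normal Laplacian. They include $C_c^\infty$ and the fields $\chi_pX$. (The residues vanish at a separating node, so the tangential part of $\chi_pX$ does not contribute to $D^2W$.) They also include the kernel of $Q$ on $\cE_i$. Indeed, let $v\in V$ satisfy $\cL v=0$ near $p$. Lemma \ref{hardy} and interior estimates give $r^{j-1}|\nabla^jv|\leq C_j\sqrt{1+d}$. In graph coordinates over $\Pi_p$, \eqref{dec} then gives $\Delta^2v=O(r^{-3}e^{-\eta d/2})$. By \eqref{modes}, $v=ax+(bx)\log|x|+o(|x|)$, and the growth bound forces $b=0$. So $|v|/r$ and $|\nabla v|$ are bounded.

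The span of these fields contains a maximal non-positive subspace of $\cE_i$. Thus $\Ind^0_*(\Psi_i)\leq\Ind^0_W(\Psi_i)$.

(3) Translations of $\widehat\Psi_i$ lie in the kernel of $D^2W$. Those that are normal at a non-separating node do not lie in $\cE_i$. If $S_i$ has such a node, then $\Ind_*^0(\Psi_i)\leq\Ind^0_W(\Psi_i)-(n-2)$.
\end{rem}

\section{Proof of the Main Theorem}

\subsection{Positive Directions Carried by a Separating Neck}

Inequality \eqref{codim} will account for half of the correction in \eqref{upper}. The other half comes from rotating one side of a neck slowly against the other.

\begin{lemma}\label{tilt}
Fix a separating node and let $T_k=b_k-a_k$. There are a Euclidean space $\mathfrak b$ of dimension $2(n-2)$ and cut-off fields $y_k(B)$, linear in $B\in\mathfrak b$ and with annulus $\Omega_k\cap\{d\geq2\}$, such that for large $k$
\[
Q_k(y_k(B))\geq|B|^2,\qquad|Q_k(w,y_k(B))|\leq CT_k^{-1/2}|B|\,\|w\|_k\quad\text{for all }w\in\mathcal H_k .
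\]
\end{lemma}

\begin{proof}
Let $\Pi=\Pi_{p^+}$ and $m=m_{p^+}$. Let $\mathfrak b$ be the space of skew-symmetric matrices that map $\Pi$ into $\Pi^\perp$ and $\Pi^\perp$ into $\Pi$. We take for $|B|$ the Hilbert--Schmidt norm of $B|_\Pi$. Put $J=(B(\Phi_k-x_k^-))^\perp$, so that $\cL_kJ=0$ and $|J|\leq|B|r$. We claim that, for any function $\varphi(t)$ on $\Omega_k$,
\begin{equation}\label{comm}
\cL_k(\varphi J)=r^{-4}(\varphi''''-4\varphi'')J+O\Big(r^{-3}e^{-\eta d}|B|\sum_{j=1}^4|\varphi^{(j)}|\Big).
\end{equation}
Since $\cL_kJ=0$, only derivatives of $\varphi$ occur on the left. After scaling, their coefficients are universal smooth functions of $(\Phi_k-x_k^-)/r$, the tangent plane and finitely many $r^{j+1}\nabla^jA$. By \eqref{dec}, these data are within $O(e^{-\eta d})$ of those of a plane through the centre. On such a plane, \eqref{comm} holds with no error term, by \eqref{modes} with $\beta=\pm1$. This proves the claim.

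Fix a smooth non-decreasing function $\psi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $R\geq2$, define $\varphi_k$ by
\[
\varphi_k(a_k)=0,\qquad\varphi_k'(t)=T_k^{-1/2}\psi(t-a_k-R)\,\psi(b_k-R-t).
\]
Extend it by constants on the two sides of the neck, and put $y_k(B)=\varphi_kJ$. Since $0\leq\varphi_k\leq T_k^{1/2}$, formula \eqref{comm} gives
\[
Q_k(y_k(B))=\int\varphi_k(\varphi_k''''-4\varphi_k'')h_k\,dt+O(e^{-\eta R}|B|^2),\qquad h_k(\tau)=\int_{\Omega_k\cap\{t=\tau\}}\frac{|J|^2}{r^4|\nabla t|}.
\]
The function $\varphi_k''$ is supported in the two intervals where $R\leq d\leq R+1$. The inner one contributes $O(|B|^2/T_k)$. On the outer one, $\varphi_k=T_k^{1/2}(1+o(1))$, and $T_k^{1/2}(\varphi_k''''-4\varphi_k'')$ is a translate of a fixed function with integral $4$. There we also have $h_k=(\pi m+o(1))|B|^2$ as $k\to\infty$ and then $R\to\infty$, because $\Psi$ is asymptotic to the $m$-fold plane $\Pi$. So $Q_k(y_k(B))=(4\pi m+o(1))|B|^2$. Fixing $R$ large gives the first inequality.

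For this fixed $R$, \eqref{comm} gives $|\cL_ky_k(B)|\leq CT_k^{-1/2}|B|r^{-3}e^{-\eta d}$. By the Cauchy--Schwarz inequality and Lemma \ref{hardy},
\[
|Q_k(w,y_k(B))|\leq CT_k^{-1/2}|B|\sum_{j\geq0}e^{-\eta j}\sqrt{1+j}\;\|w\|_k .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{A}}

The first assertion is Proposition \ref{exist}. Choose a complement $U$ of $V$ in $\cE$ with a basis made of fields $\chi_pX^\perp$. Give it a Euclidean norm, and extend $z\mapsto z^k$ linearly from this basis to $U$. Let $\mathfrak B$ be the direct sum of the spaces $\mathfrak b$ over the separating nodes, and extend $y_k$ linearly to $\mathfrak B$. By Lemma \ref{orth}, the fields $y_k(B)$ are $Q_k$-orthogonal to the fields $z^k$, and $Q_k(y_k(B))\geq|B|^2$ on all of $\mathfrak B$. By \eqref{codim},
\begin{equation}\label{count}
\dim U+\dim\mathfrak B\geq4(n-2)s .
\end{equation}

\textbf{Step 1: Enlarging the non-positive space.} Consider the surjection
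\[
\pi_k:\mathcal H_k\oplus U\oplus\mathfrak B\to\mathcal H_k,\qquad\pi_k(w,z,B)=w+z^k+y_k(B).
\]
Let $E_k$ be the preimage of a non-positive subspace of dimension $\Ind^0_W(\Phi_k)$. Then $Q_k\circ\pi_k\leq0$ on $E_k$, and
\[
\dim E_k=\Ind^0_W(\Phi_k)+\dim U+\dim\mathfrak B .
\]
Suppose that $\dim E_k\geq D$ along a subsequence. In view of \eqref{count}, inequality \eqref{upper} follows once we show that $D\leq\sum_i\Ind^0_*(\Psi_i)$.

\textbf{Step 2: Passing to the limit.} Choose linear isometric embeddings $\xi\mapsto(w_k(\xi),z_k(\xi),B_k(\xi))$ of $\R^D$ into $E_k$, for the squared norm $\|w\|_k^2+|z|^2+|B|^2$. By Lemma \ref{compact}(3), along a further subsequence,
\[
w_k(\xi)\rightharpoonup w(\xi)\in V,\qquad z_k(\xi)\to z(\xi)\in U,\qquad B_k(\xi)\to B(\xi)\in\mathfrak B,
\]
and the limits are linear in $\xi$. Fix a unit vector $\xi$ and drop it from the notation. By \eqref{trans} and Lemma \ref{tilt},
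\begin{equation}\label{final}
0\geq Q_k\big(\pi_k(w_k,z_k,B_k)\big)\geq Q_k(w_k)+\int\s{2w+z}{\cL z}+|B|^2+o(1).
\end{equation}
Lemma \ref{compact}(3) gives $\liminf Q_k(w_k)\geq Q(w)$. Hence
\begin{equation}\label{final2}
Q(w+z)+|B|^2\leq0 .
\end{equation}

\textbf{Step 3: Injectivity.} Suppose that $w+z=0$. Since $V\cap U=0$, we have $w=z=0$, and then $B=0$ by \eqref{final2}. So $\|w_k\|_k\to1$, and Lemma \ref{compact}(3) gives $Q_k(w_k)\to1$. This contradicts \eqref{final}. Thus $\xi\mapsto w(\xi)+z(\xi)$ embeds $\R^D$ as a non-positive subspace of $\cE$, which proves \eqref{upper}.

\textbf{Step 4: The lower bound.} By density, $C_c^\infty\oplus U$ contains a negative definite subspace of dimension $\sum_i\Ind_*(\Psi_i)$. For $v\in C_c^\infty$, let $v^k$ be the normal part of $\rho_k^i\,v\circ\iota_k^{-1}$ on the image of each $S_i$, extended by zero. Smooth convergence and \eqref{trans} give $Q_k(v^k+z^k)\to Q(v+z)$. So the transplanted subspace has the same dimension and is negative definite for large $k$. This proves \eqref{lower}. \qed

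\section{Optimality of the Constant}

Let $n\geq4$ and view $\C^2$ as a subspace of $\R^n$.

\begin{lemma}\label{curves}
Let $F$ be a holomorphic immersion of $\C P^1$ minus $l$ points into $\C^2$, with a simple pole at each of these points. Let $\widehat F:S^2\to\R^n$ be the smooth Willmore immersion obtained by an inversion centred at a point of $\C^2$ off the curve. Then
\[
\Ind^0_W(\widehat F)\geq8l+(n-4)(3l+1),
\]
with equality if $l=2$.
\end{lemma}

\begin{proof}
The ends of $F$ are planar and satisfy \eqref{dec}, so the results of Section 4 on the space $V$ apply to $F$. By Remark \ref{compare}(1), $V$ is the space of normal $W^{2,2}$ fields along $\widehat F$ that vanish at the poles. As $F$ is minimal, $Q(w)=\int|Lw|^2$ on $V$, where $L=\Delta+\mathscr A$. A non-positive subspace therefore meets $V$ inside $V_0=V\cap\ker L$. By Lemma \ref{hardy} and interior estimates, the elements of $V_0$ satisfy
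\begin{equation}\label{growth}
|w|/r+|\nabla w|=O\big(\sqrt{\log r}\big).
\end{equation}
By reflection symmetry, $Q$ splits into a form on the normal fields with values in $\C^2$ and $n-4$ copies of a scalar form. We treat them separately.

\textbf{Step 1: The $\C^2$ part contributes at most $8l$.} On a complex curve, $L$ is a constant multiple of $\bar\partial^*\bar\partial$ \cite[\S3.5]{Sim}. The holomorphic volume form of $\C^2$ identifies the normal bundle with the canonical bundle, isometrically up to a constant. Let $\omega$ be the $(1,0)$-form of an element of $V_0$, and write $\bar\partial\omega=h\,d\mathrm{vol}_g$. Then $\bar h$ is holomorphic, and by \eqref{growth} it is constant. If $h=0$, then $\omega$ is meromorphic, and by \eqref{growth} its poles have order at most $3$. These forms make up a space of complex dimension $3l-1$. So $V_0$ has real dimension at most $6l$, while $V$ has codimension $2l$.

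\textbf{Step 2: The $\C^2$ part contributes at least $8l$.} Consider the twistor fibration
\[
\C P^3\to\mathbb H\cup\{\infty\},\qquad[Z]\mapsto(Z_1+jZ_2)(Z_3+jZ_4)^{-1}.
\]
If the projection of a compact holomorphic curve is an immersion, then it is conformal and Willmore, and the curve is its twistor lift \cite{Fr}. In particular, the curve is a smooth function of the $1$-jet of its projection.

Write $F=(P_1/P_3,P_2/P_3)$. Then $F$ is the projection of the curve $[P_1:P_2:P_3:0]$, which has degree $l$. The holomorphic maps $\C P^1\to\C P^3$ of degree $l$ form a manifold of real dimension $8l+6$. Projecting and inverting, we get a space of variations of $\widehat F$ through conformal Willmore immersions, of the same dimension. The tangential ones are holomorphic vector fields on $\C P^1$, which form a space of real dimension $6$. So the nullity is at least $8l$.

\textbf{Step 3: Each scalar part contributes at least $3l+1$.} By \eqref{growth} and Lemma \ref{compact}(1), $V_0$ consists of the harmonic functions with at most a simple pole and a logarithmic term at each end. The coefficients of the logarithms add up to zero, so $\dim V_0=1+2l+(l-1)=3l$. The translation of $\widehat F$ in the given direction lies in the kernel of $Q$ and not in $V$. It provides one more dimension.

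\textbf{Step 4: For $l=2$, each scalar part contributes at most $7$.} Here $\dim V_0=6$ and $V$ has codimension $2$. A non-positive space $E$ of dimension $8$ would contain $V_0$ and satisfy $E+V=W^{2,2}$. The form $Q$ vanishes on $V_0$ and is semi-definite on both $E$ and $V$. So $V_0$ would lie in the kernel of $Q$, and its elements would be smooth along $\widehat F$. But $V_0$ contains $\log|\zeta|$, where $\zeta$ is a coordinate in which the poles are $0$ and $\infty$. Along $\widehat F$, this field is a smooth positive multiple of $|\zeta|^2\log|\zeta|$ near $0$, which is not smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $I$ be the inversion centred at $(0,1)\in\C^2$, and put
\[
\Phi_k=I\circ F_k,\qquad F_k(z)=\Big(z,\ \frac1{k^2}\sum_{j=1}^q\frac1{z-j}\Big).
\]
The curve $F_k$ has $q+1$ simple poles, so $W(\Phi_k)=4\pi(q+1)$. Lemma \ref{curves} gives
\[
\Ind^0_W(\Phi_k)\geq4(n-2)+q(3n-4).
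\]
As $k\to\infty$, we have, for $1\leq j\leq q$,
\[
F_k(z)\to(z,0),\qquad k\big(F_k(j+\zeta/k)-(j,0)\big)\to(\zeta,1/\zeta),\qquad F_k(j+\zeta/k^2)\to(j,1/\zeta).
\]
On the annuli between these regions, $f=O(r+(kr)^{-1})$ for $\Phi_k$ and the centre $I(j,0)$. So $\{\Phi_k\}$ bubble converges to $q+1$ round spheres and $q$ copies of the hyperbola $\zeta\mapsto(\zeta,1/\zeta)$. There are $2q$ nodes, all separating, and $\Ind^0_*=\Ind^0_W$ for each limit by Remark \ref{compare}(1). By Lemma \ref{curves}, the inverted hyperbola has $\Ind^0_W=7n-12$. The right-hand side of \eqref{upper} is therefore
\[
4(n-2)(q+1)+q(7n-12)-8(n-2)q=4(n-2)+q(3n-4).
\]
Hence \eqref{upper} and \eqref{tree} are equalities for all large $k$.
\end{proof}

\end{document}
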